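\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SEP}{SEP}
\DeclareMathOperator{\STD}{STD}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Id}{Id}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Lipschitz Free Spaces Isomorphic to $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

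\begin{abstract}
For $0<p<1$, we determine all metric spaces whose Lipschitz free $p$-space is isomorphic to $\ell_p$: they are the infinite separable snowflakes of finite Nagata dimension. For $p=1$, $0<\alpha<1$ and an infinite separable space $(\M,\rho)$, we prove that $\F_1(\M,\rho^\alpha)\simeq\ell_1$ if and only if $(\M,\rho^\alpha)$ embeds stochastically into trees, if and only if $(\M,\rho^\beta)$ has finite separation modulus for some $\beta\in(\alpha,1]$. This settles a question of Baudier and Schlumprecht for snowflakes. We also show that the Banach--Mazur distance from $\F_p([0,1]^d,|\cdot|_1^\alpha)$ to $\ell_p$ grows polynomially in $d$, and is of order exactly $d^\alpha$ when $p=1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every pointed metric space $\M$ generates a Banach space $\F_1(\M)$, its \emph{Lipschitz free space}. The operators from $\F_1(\M)$ into a Banach space $Y$ correspond isometrically to the Lipschitz maps $\M\to Y$ that vanish at the base point, see \cite{GK,Weaver}. Letting $Y$ range over $p$-Banach spaces, where $0<p\le 1$, leads to the \emph{Lipschitz free $p$-space} $\F_p(\M)$ of \cite{AK,AACD20}.

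A basic problem is to decide when $\F_p(\M)$ is isomorphic to $\ell_p$. H\"older distortions are the main source of examples. Extending a classical result for $p=1$ (see \cite[Chapter~8]{Weaver}) and answering a question from \cite{AACD21}, B\'ima \cite{Bima23} proved that $\F_p(\M,\rho^\alpha)\simeq\ell_p$ for every infinite doubling space $(\M,\rho)$ and all $0<\alpha<1$, $0<p\le1$.

In this paper we replace the hypotheses of that theorem by necessary and sufficient ones. Call $(\M,\rho)$ a \emph{snowflake} if $\rho$ is bi-Lipschitz equivalent to $\sigma^\alpha$ for some metric $\sigma$ on $\M$ and some $0<\alpha<1$. For $p<1$ the problem has a complete answer, which does not depend on $p$.

\begin{introthm}[cf.~Theorem~\ref{thm:p}]\label{introthm:1}
Let $0<p<1$ and let $\M$ be any metric space. Then $\F_p(\M)\simeq\ell_p$ if and only if $\M$ is an infinite separable snowflake of finite Nagata dimension.
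\end{introthm}

In particular, for $p<1$ and an infinite separable $\M$, we have $\F_p(\M,\rho^\alpha)\simeq\ell_p$ exactly when $\M$ has finite Nagata dimension. This class contains all doubling spaces and all metric trees \cite{LS}.

Nagata dimension was used by B\'ima \cite{Bima24} to extend Lipschitz maps into $p$-Banach spaces, and Gartland \cite[Theorem~B]{Gartland} showed that $\F_1(\M,\rho^\alpha)\simeq\ell_1$ for infinite compact spaces of finite Nagata dimension. The sufficiency in Theorem~\ref{introthm:1} is a natural continuation of these works, and our main contribution is the necessity. The closest earlier obstruction that we know of is that $\F_p(\M)\not\simeq\ell_p$ for $p<1$ when $\M$ contains a bi-Lipschitz copy of $[0,1]$ or $\mathbb N$, see \cite{AACD22}.

For $p=1$ the answer is different. Below, $\SEP$ is the separation modulus, $\STD$ is the stochastic tree distortion, and $\gamma_p(X)$ is the constant with which the identity of $X$ factors through $\ell_p$ (see Section~\ref{sec:prelim}).

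\begin{introthm}[cf.~Theorem~\ref{thm:one}]\label{introthm:2}
Let $(\M,\rho)$ be an infinite separable metric space and $0<\alpha<1$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\F_1(\M,\rho^\alpha)\simeq\ell_1$,
\item $\STD(\M,\rho^\alpha)<\infty$,
\item $\SEP(\M,\rho^\beta)<\infty$ for some $\beta\in(\alpha,1]$.
\end{enumerate}
Moreover, $\gamma_1(\F_1(\M,\rho^\alpha))$ and $\STD(\M,\rho^\alpha)$ agree up to a factor depending only on $\alpha$. Without any distortion of the metric, $\SEP(\M)\le C\gamma_1(\F_1(\M))$ for a universal constant $C$.
\end{introthm}

That (iii) implies (ii) is due to Gartland, Vergara and Zheng \cite{GVZ} and to Aliaga and Medina \cite[Theorem~1.5]{AM}. The passage from stochastic embeddings to $\ell_1$ is developed in \cite{Gartland,GVZ}. What is new is that (i) implies (ii) and (iii). Baudier and Schlumprecht asked whether some metric space with $\F_1(\M)\simeq\ell_1$ fails to embed stochastically into trees; the question is recorded as open in \cite{AM}. Theorem~\ref{introthm:2} shows that no snowflake does. For metric spaces that are not snowflakes we do not settle the question, and obtain only the necessary condition $\SEP(\M)<\infty$.

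An earlier converse holds in the coarse category: a connected graph of bounded degree has Property~A as soon as the free space over some proper concave distortion of its metric embeds into $L_1$ \cite{GVZ}. Also, \cite[Theorem~1.3]{AM} provides a space $\M$ of infinite Nagata dimension with $\F_1(\M)\simeq\ell_1$. By our two theorems, its H\"older distortions satisfy $\F_p(\M,\rho^\alpha)\simeq\ell_p$ for $p=1$ and for no $p<1$.

Both theorems rest on one construction. A factorization through $\ell_p$ yields coordinate functions on $\M$, each attached to a pair of points. We show that a constant can be subtracted from each function so that the coordinates attached near any point become uniformly $p$-summable there (Lemma~\ref{lem:center}). Cutting these functions off then gives a partition of unity at any prescribed scale. The same construction supplies the lower bound in our last result.

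\begin{introthm}[cf.~Theorem~\ref{thm:cube}]\label{introthm:3}
For $d\in\mathbb N$, $0<\alpha<1$ and $0<p\le1$,
\[
c_p\max\{d^\alpha,d^{1/p-1}\}\le d_{BM}\big(\F_p([0,1]^d,|\cdot|_1^\alpha),\ell_p\big)\le C_{p,\alpha}\,d^{\alpha+1/p-1}.
\]
\end{introthm}

The upper bound in \cite{Bima23} is superexponential in $d$. Lower bounds for $p=1$ go back to Kalton \cite[Proposition~8.6]{Kalton} and, for the undistorted Hamming cube, to Khot and Naor \cite{KN}. Theorem~\ref{introthm:3} gives the exact order for $p=1$; for $p<1$ we do not determine the exact exponent.

\smallskip
Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:partitions} passes from factorizations to partitions of unity and back. Theorems~\ref{introthm:1}, \ref{introthm:2} and \ref{introthm:3} are proved in Sections~\ref{sec:p}, \ref{sec:one} and \ref{sec:cube}, respectively.

\section{Preliminaries}\label{sec:prelim}

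Scalars are real, metric spaces have at least two points, and $B(x,r)$ is a closed ball. Constants such as $c_p$, $C_p$, $C_{p,\alpha}$ are positive, depend only on their subscripts, and may change from line to line. We use freely that $\|w\|_1\le\|w\|_p$, and that $\|w\|_p\le n^{1/p-1}\|w\|_1$ if $w$ has at most $n$ non-zero entries. For non-zero $h,h'\in\ell_1$,
\begin{equation}\label{eq:normalize}
\Big\|\frac{h}{\|h\|_1}-\frac{h'}{\|h'\|_1}\Big\|_1\le \frac{2\|h-h'\|_1}{\|h\|_1}.
\end{equation}
Summing two geometric series gives, for $0<\alpha<1$ and $t\ge0$,
\begin{equation}\label{eq:geom}
\sum_{k\in\Z}2^{k\alpha p}\min\{1,2^{-k}t\}^p\le C_{p,\alpha}\,t^{\alpha p}.
\end{equation}

\subsection{Lipschitz Free \texorpdfstring{$p$}{p}-Spaces}

Let $0$ be the base point of $(\M,\rho)$ and let $\delta:\M\to\F_p(\M)$ be the canonical isometric embedding. The vectors $(\delta(u)-\delta(v))/\rho(u,v)$, where $u\ne v$, are called \emph{molecules}.

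\begin{fact}[{\cite[Theorem~4.5 and Corollary~4.11]{AACD20}}]\label{fact:free}
The span of $\delta(\M)$ is dense in $\F_p(\M)$. On this span, $\|m\|^p$ is the infimum of $\sum_j|c_j|^p$ over all finite expansions $m=\sum_jc_j\mu_j$ into molecules. Every Lipschitz map $f$ from $\M$ into a $p$-Banach space with $f(0)=0$ equals $T\circ\delta$ for a unique operator $T$, whose norm is the Lipschitz constant of $f$.
\end{fact}

In particular, $\F_p(\M)$ is separable if and only if $\M$ is, it is infinite-dimensional if and only if $\M$ is infinite, and its isomorphism type is a bi-Lipschitz invariant of $\M$.

For a $p$-Banach space $X$, let $\gamma_p(X)$ be the infimum of $\|U\|\|W\|$ over all operators $U:X\to\ell_p$ and $W:\ell_p\to X$ with $WU=\Id_X$. Clearly $\gamma_p(X)$ is at most the Banach--Mazur distance $d_{BM}(X,\ell_p)$.

\begin{fact}[Pe{\l}czy\'nski \cite{Pelczynski}, Stiles \cite{Stiles}]\label{fact:prime}
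Let $0<p\le1$. Every infinite-dimensional complemented subspace of $\ell_p$ is isomorphic to $\ell_p$. Hence an infinite-dimensional $X$ is isomorphic to $\ell_p$ if and only if $\gamma_p(X)<\infty$.
\end{fact}

\subsection{Routings}

We record a factorization through $\ell_p$ in metric terms. The name below is borrowed from linear oblivious routing in networks.

\begin{defn}
Let $0<p,\alpha\le1$ and $D\ge1$. A \emph{$(p,\alpha,D)$-routing} on $(\M,\rho)$ is a countable family of pairs of distinct points $(u_e,v_e)$ and of functions $a_e:\M\to\R$, indexed by $e\in E$, with the following two properties. Write $|e|=\rho(u_e,v_e)$ and $a_e(x,y)=a_e(x)-a_e(y)$. For all $x,y\in\M$ and every bounded Lipschitz $f:\M\to\R$,
\begin{gather}
\sum_{e\in E}|e|^{\alpha p}|a_e(x,y)|^p\le D^p\rho(x,y)^{\alpha p},\label{eq:R1}\\
f(x)-f(y)=\sum_{e\in E}a_e(x,y)\big(f(u_e)-f(v_e)\big).\label{eq:R2}
\end{gather}
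\end{defn}

A $(p,\alpha,D)$-routing is also a $(1,\alpha,D)$-routing. Since a bounded Lipschitz function is $\rho^\alpha$-Lipschitz, the series in \eqref{eq:R2} converges absolutely.

\begin{lemma}\label{lem:routing}
If $\gamma_p(\F_p(\M,\rho^\alpha))<D$, then $\M$ has a $(p,\alpha,D)$-routing.
\end{lemma}

\begin{proof}
Choose a factorization with $\|U\|\le D$ and $\|W\|<1$, and let $(\mathbf e_n)$ be the unit vectors of $\ell_p$. By density, $W\mathbf e_n=\sum_l m_l$ with $m_l\in\operatorname{span}\delta(\M)$ and $\sum_l\|m_l\|^p<1$. Expanding each $m_l$ by Fact~\ref{fact:free}, we get
\[
W\mathbf e_n=\sum_jc_{nj}\frac{\delta(u_{nj})-\delta(v_{nj})}{\rho(u_{nj},v_{nj})^\alpha},\qquad\sum_j|c_{nj}|^p\le1.
\]
For $e=(n,j)$ put $a_e(x)=|e|^{-\alpha}c_{nj}(U\delta(x))_n$. Then \eqref{eq:R1} follows from $\|U\|\le D$. To get \eqref{eq:R2}, apply the functional induced by $f-f(0)$ to the identity $\delta(x)-\delta(y)=WU(\delta(x)-\delta(y))$.
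\end{proof}

\subsection{Covers, Partitions and Trees}

The \emph{Nagata dimension} $\dim_N\M$ is the least $n$ for which some $\lambda$ has the following property. For every $s>0$ there is a cover of $\M$ by sets of diameter at most $\lambda s$ such that each set of diameter at most $s$ meets at most $n+1$ of them. It is unchanged by bi-Lipschitz equivalences and by passing from $\rho$ to $\rho^\alpha$, and $\dim_N[0,1]^d=d$, see \cite{LS}.

The next two notions go back to Bartal \cite{Bartal}; we use the formulations of \cite{AM}. A partition is \emph{$\Delta$-bounded} if its cells have diameter at most $\Delta$. The \emph{separation modulus} $\SEP(\M,\rho)$ is the infimum of all $K$ such that, for every $\Delta>0$, every finite $S\subseteq\M$ has a random $\Delta$-bounded partition which separates any $x,y\in S$ with probability at most $K\rho(x,y)/\Delta$.

If $T$ is a tree with vertex set $S\subseteq\M$, give each edge $\{u,v\}$ the length $\rho(u,v)$ and let $d_T$ be the path metric. The \emph{stochastic tree distortion} $\STD(\M,\rho)$ is the infimum of all $K$ such that every finite $S\subseteq\M$ carries a random tree with $\EE\,d_T(x,y)\le K\rho(x,y)$ for all $x,y\in S$.

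\begin{defn}
An \emph{$r$-partition of unity} on $\M$ is a map $\phi=(\phi_i)_{i\in I}:\M\to\ell_1(I)$, with $I$ countable, together with points $z_i\in\M$, such that $\phi_i\ge0$, $\sum_i\phi_i=1$, and $\phi_i$ vanishes outside $B(z_i,r)$.
\end{defn}

The following rounding procedure is due to Kleinberg and Tardos \cite{KT}.

\begin{lemma}\label{lem:round}
Let $\phi$ be an $r$-partition of unity and let $S\subseteq\M$ be finite. There is a random $2r$-bounded partition of $S$ which separates any $x,y\in S$ with probability at most $\|\phi(x)-\phi(y)\|_1$.
\end{lemma}

\begin{proof}
The sets $\Omega_x=\{(i,t):0\le t<\phi_i(x)\}\subseteq I\times\R$ have measure one. Draw independent uniform points from $\bigcup_{x\in S}\Omega_x$, and label $x$ by the index $i$ of the first point that falls into $\Omega_x$. All points labelled $i$ lie in $B(z_i,r)$. The labels of $x$ and $y$ can differ only if the first point in $\Omega_x\cup\Omega_y$ lies in the symmetric difference, whose measure is $\|\phi(x)-\phi(y)\|_1$.
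\end{proof}

\section{Factorizations and Partitions of Unity}\label{sec:partitions}

The central result of this section turns a routing into partitions of unity. It needs no assumption on the local geometry of $\M$.

\begin{thm}\label{thm:partition}
Let a separable space $(\M,\rho)$ have a $(p,\alpha,D)$-routing. For every $r>0$ there is an $r$-partition of unity $\phi$ such that, for all $x,y\in\M$,
\begin{gather}
\|\phi(x)\|_p\le C_pD,\label{eq:P1}\\
\|\phi(x)-\phi(y)\|_1\le C_p\sum_{e\in E}\min\Big\{1,\frac{|e|}r\Big\}|a_e(x,y)|+C_pD\min\Big\{1,\frac{\rho(x,y)}r\Big\}.\label{eq:P2}
\end{gather}
In particular,
\begin{equation}\label{eq:P3}
\|\phi(x)-\phi(y)\|_1\le C_pD\,(\rho(x,y)/r)^\alpha.
\end{equation}
\end{thm}

\subsection{A Centering Lemma}

A routing controls only the increments of the functions $a_e$. The next lemma converts this into local control of their values.

\begin{lemma}\label{lem:center}
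Let $0<p\le1$ and $s,A>0$. For each $i$ in a countable set $I$, let $g_i:\M\to\R$ be a function and $B_i\subseteq\M$ a non-empty set of diameter at most $s$. Assume that
\[
\sum_{i\in I}|g_i(x)-g_i(y)|^p\le A\quad\text{whenever }\rho(x,y)\le5s.
\]
Then there are $b_i\in\R$ such that
\begin{equation}\label{eq:center}
\sum_{i:\,x\in B_i}|g_i(x)-b_i|^p\le4A\quad\text{for every }x\in\M.
\end{equation}
\end{lemma}

\begin{proof}
Fix points $x_i\in B_i$, and assume first that $\M$ and $I$ are finite. We claim that for every probability measure $\nu$ on $\M$ there are $b_i\in g_i(\M)$ with
\begin{equation}\label{eq:average}
\sum_{i\in I}\int_{B_i}|g_i(x)-b_i|^p\,d\nu(x)\le2A.
\end{equation}

Put $w(x)=\nu(B(x,s))$. Go through the points of $\M$ in order of non-increasing $w$, and keep a point if it is at distance greater than $2s$ from all points kept before. Let $N$ be the set of kept points. The balls $B(c,s)$, $c\in N$, are disjoint, so $\sum_{c\in N}w(c)\le1$. Moreover, every $x\in\M$ has a point $c(x)\in N$ with $\rho(x,c(x))\le2s$ and $w(c(x))\ge w(x)$.

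Join distinct $c,c'\in N$ by an edge if $\rho(c,c')\le5s$, and give this edge the weight $w(cc')=\min\{w(c),w(c')\}$. In each component of this graph choose a spanning tree of maximal total weight, and let $F$ be the set of all their edges. Rooting the trees and charging each edge to its endpoint farther from the root, we see that
\begin{equation}\label{eq:forest}
\sum_{uv\in F}w(uv)\le\sum_{c\in N}w(c)\le1.
\end{equation}
For any edge $cc'$ of the graph, all edges on the path in $F$ from $c$ to $c'$ have weight at least $w(cc')$. Otherwise, exchanging a lighter edge for $cc'$ would increase the total weight.

Set $b_i=g_i(c(x_i))$ and let $x\in B_i$. Then $\rho(c(x),c(x_i))\le5s$. Since $B_i$ is contained in both $B(x,s)$ and $B(x_i,s)$, the weights of $c(x)$ and $c(x_i)$ are at least $\nu(B_i)$. Following the path in $F$ between these two points, we obtain
\[
|g_i(x)-b_i|^p\le|g_i(x)-g_i(c(x))|^p+\sum_{\substack{uv\in F\\ w(uv)\ge\nu(B_i)}}|g_i(u)-g_i(v)|^p.
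\]
Integrating over $B_i$ gives
\[
\int_{B_i}|g_i-b_i|^p\,d\nu\le\int_{\M}|g_i(x)-g_i(c(x))|^p\,d\nu(x)+\sum_{uv\in F}w(uv)|g_i(u)-g_i(v)|^p.
\]
Summing over $i$ and using the hypothesis and \eqref{eq:forest}, we get \eqref{eq:average}.

By the minimax theorem, there is now a random element $(\xi_i)$ of the finite set $\prod_ig_i(\M)$ such that $\sum_{i:\,x\in B_i}\EE|g_i(x)-\xi_i|^p\le2A$ for every $x\in\M$. Redefine $b_i$ to be a median of $\xi_i$. For each $t\in\R$ we have $|t-\xi_i|\ge|t-b_i|$ with probability at least $1/2$, so $|t-b_i|^p\le2\EE|t-\xi_i|^p$. This proves \eqref{eq:center} in the finite case.

In general, consider the compact space $\prod_{i\in I}\{b\in\R:|g_i(x_i)-b|^p\le4A\}$. Let $I_0\subseteq I$ and $\M_0\subseteq\M$ be finite, with $x_i\in\M_0$ for all $i\in I_0$. The families $(b_i)$ that satisfy \eqref{eq:center} for $x\in\M_0$, with the sum restricted to $I_0$, form a closed subset, which is non-empty by the finite case. These subsets have the finite intersection property, and any point of their intersection satisfies \eqref{eq:center}.
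\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Put $t=r/4$ and $I=E\times\{0,1\}$. Let $z_{(e,0)}=u_e$ and $z_{(e,1)}=v_e$, and for both indices $i=(e,0),(e,1)$ set
\[
g_i=\min\{1,|e|/t\}\,a_e,\qquad B_i=B(z_i,4t).
\]
Since $\min\{1,|e|/t\}\le(|e|/t)^\alpha$, inequality \eqref{eq:R1} gives $\sum_i|g_i(x)-g_i(y)|^p\le80D^p$ whenever $\rho(x,y)\le40t$. Lemma~\ref{lem:center} with $s=8t$ provides $b_i\in\R$ with
\begin{equation}\label{eq:local}
\sum_{i:\,x\in B_i}|g_i(x)-b_i|^p\le320D^p,\qquad x\in\M.
\end{equation}
Define
\[
\chi_i(x)=\min\{1,(4-\rho(x,z_i)/t)_+\},\qquad h_i(x)=\chi_i(x)\,|g_i(x)-b_i|,
\]
and $H(x)=\sum_{i\in I}h_i(x)$.

We claim that
\begin{equation}\label{eq:mass}
H(x)+H(y)\ge1\quad\text{whenever }t\le\rho(x,y)\le2t.
\end{equation}
Apply \eqref{eq:R2} to $f=(1-\rho(\cdot,x)/t)_+$. We have $|f(u_e)-f(v_e)|\le\min\{1,|e|/t\}$, and this difference vanishes unless $u_e$ or $v_e$ lies in $B(x,t)$. Therefore
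\[
1=f(x)-f(y)\le\sum_{i:\,z_i\in B(x,t)}|g_i(x)-g_i(y)|.
\]
For these $i$ we have $\chi_i(x)=\chi_i(y)=1$, so $|g_i(x)-g_i(y)|\le h_i(x)+h_i(y)$. This proves \eqref{eq:mass}.

It remains to cover the set $Z=\{x:H(x)<1/2\}$. By \eqref{eq:mass}, no distance between points of $Z$ lies in $[t,2t]$. Hence $\rho(x,y)<t$ is an equivalence relation on $Z$, and points in different classes are more than $2t$ apart. By separability, the classes $Z_j$, $j\in J$, are countable in number. Pick $z_j\in Z_j$ and put $h_j=(1-\rho(\cdot,Z_j)/t)_+$. At each point at most one $h_j$ is non-zero, and $h_j$ vanishes outside $B(z_j,2t)$.

The map $h=(h_i)_{i\in I\sqcup J}$ satisfies $\|h(x)\|_1\ge1/2$, and $\|h(x)\|_p^p\le321D^p$ by \eqref{eq:local}. Thus $\phi=h/\|h\|_1$ is an $r$-partition of unity that satisfies \eqref{eq:P1}.

Fix $x,y\in\M$ and let $\tau=\min\{1,\rho(x,y)/t\}$. Then $\sum_{j\in J}|h_j(x)-h_j(y)|\le2\tau$. If $i\in I$ and, say, $\chi_i(x)\ge\chi_i(y)$, then
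\[
|h_i(x)-h_i(y)|\le|g_i(x)-g_i(y)|+\tau\,\mathbf 1_{B_i}(x)\,|g_i(x)-b_i|.
\]
Summing over $i$ and using \eqref{eq:local} at $x$ and at $y$, we find
\[
\|h(x)-h(y)\|_1\le2\sum_{e\in E}\min\{1,|e|/t\}|a_e(x,y)|+(2\cdot320^{1/p}D+2)\tau.
\]
Now \eqref{eq:P2} follows from \eqref{eq:normalize}. Finally, \eqref{eq:P3} follows from \eqref{eq:P2} and \eqref{eq:R1}, because $\min\{1,u\}\le u^\alpha$.
\end{proof}

\subsection{The Reverse Direction}

The next proposition is a linear form of the hierarchical decompositions used in \cite{Bartal,Gartland}. It avoids integration, and so applies to $p<1$ as well.

\begin{prop}\label{prop:factor}
Let $0<p,\alpha\le1$. For each $k\in\Z$, let $\phi^k$ be a $2^k$-partition of unity on $\M$. Assume that for all $x,y\in\M$ we have $\sup_k\|\phi^k(x)\|_p\le N$ and
\begin{equation}\label{eq:dini}
\sum_{k\in\Z}2^{k\alpha p}\|\phi^k(x)-\phi^k(y)\|_p^p\le K^p\rho(x,y)^{\alpha p}.
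\end{equation}
Then $\gamma_p(\F_p(\M,\rho^\alpha))\le3\cdot2^{1/p}NK$.
\end{prop}

\begin{proof}
Let $z_i^k$ be the points associated with $\phi^k$, and let $\Gamma$ be the countable set of triples $(k,i,j)$ for which $\phi_i^k\phi_j^{k+1}$ is not identically zero. For such a triple, $\rho(z_i^k,z_j^{k+1})\le3\cdot2^k$. Hence
\[
W\mathbf e_{kij}=2^{-k\alpha}\big(\delta(z_i^k)-\delta(z_j^{k+1})\big)
\]
defines an operator $W:\ell_p(\Gamma)\to\F_p(\M,\rho^\alpha)$ with $\|W\|\le3$. Put $\Phi_{kij}=2^{k\alpha}\phi_i^k\phi_j^{k+1}$. Then
\begin{align*}
\|\Phi(x)-\Phi(y)\|_p^p&\le N^p\sum_k2^{k\alpha p}\big(\|\phi^k(x)-\phi^k(y)\|_p^p+\|\phi^{k+1}(x)-\phi^{k+1}(y)\|_p^p\big)\\
&\le2N^pK^p\rho(x,y)^{\alpha p}.
\end{align*}
So $U\delta(x)=\Phi(x)-\Phi(0)$ defines an operator into $\ell_p(\Gamma)$ with $\|U\|\le2^{1/p}NK$.

Let $S_k(x)=\sum_i\phi_i^k(x)\delta(z_i^k)$. The series converges because $\|\phi^k(x)\|_p\le N$ and its non-zero terms have $z_i^k\in B(x,2^k)$. For fixed $k$, we have $\sum_{i,j}\Phi_{kij}(x)W\mathbf e_{kij}=S_k(x)-S_{k+1}(x)$. Telescoping gives
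\[
WU\delta(x)=\lim_{n\to\infty}\big[(S_{-n}(x)-S_{-n}(0))-(S_n(x)-S_n(0))\big].
\]
The first difference tends to $\delta(x)$, since $\|S_{-n}(y)-\delta(y)\|\le N2^{-n\alpha}$ for all $y$. The second has norm at most $(2^n+\rho(x,0))^\alpha\|\phi^n(x)-\phi^n(0)\|_p$, which tends to zero by \eqref{eq:dini}. Therefore $WU=\Id$.
\end{proof}

\section{The Isomorphism \texorpdfstring{$\F_p(\M)\simeq\ell_p$}{Fp(M) = lp}, Where \texorpdfstring{$0<p<1$}{0<p<1}}\label{sec:p}

For $p<1$, a vector with small $\ell_p$ norm and large $\ell_1$ norm must have a large coordinate. We use this twice, first to bound the dimension and then to exclude nearly straight chains.

\begin{thm}\label{thm:p}
Let $0<p<1$. A metric space $\M$ satisfies $\F_p(\M)\simeq\ell_p$ if and only if it is an infinite separable snowflake of finite Nagata dimension.
\end{thm}

\subsection{The Nagata Dimension}

\begin{lemma}\label{lem:sufficient}
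If $(\M,\rho)$ is separable and has finite Nagata dimension, then $\gamma_p(\F_p(\M,\rho^\alpha))<\infty$ for all $0<\alpha<1$ and $0<p\le1$.
\end{lemma}

\begin{proof}
Let $n$ and $\lambda$ be as in the definition of $\dim_N\M$. Given $k\in\Z$, take a cover by non-empty sets $C_i$ for $s=2^k/(\lambda+1)$, and put $h_i=(1-2\rho(\cdot,C_i)/s)_+$. If $h_i(x)>0$, then $C_i$ meets $B(x,s/2)$. So at most $n+1$ of the $h_i$ are non-zero at any point, and by separability the cover is countable. Since $\|h(x)\|_1\ge1$, the map $\phi^k=h/\|h\|_1$ is a $2^k$-partition of unity, with any points $z_i\in C_i$. We have $\|\phi^k(x)\|_p\le(n+1)^{1/p-1}$, and \eqref{eq:normalize} gives
\[
\|\phi^k(x)-\phi^k(y)\|_p\le(2n+2)^{1/p-1}\cdot4(n+1)\min\{1,2\rho(x,y)/s\}.
\]
By \eqref{eq:geom}, Proposition~\ref{prop:factor} applies.
\end{proof}

\begin{lemma}\label{lem:nagata}
If $p<1$ and a separable space $\M$ has a $(p,\alpha,D)$-routing, then $\dim_N\M+1\le C_pD^{p/(1-p)}$.
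\end{lemma}

\begin{proof}
Let $r>0$ and take $\phi$ from Theorem~\ref{thm:partition}. With $L=C_pD$, we have $\|\phi(x)\|_p\le L$ and $\|\phi(x)-\phi(y)\|_1\le L(\rho(x,y)/r)^\alpha$. Put $\theta=L^{-p/(1-p)}$. Since
\[
1=\sum_i\phi_i(x)\le L^p\max_i\phi_i(x)^{1-p},
\]
the sets $C_i=\{\phi_i\ge\theta\}$ cover $\M$. Their diameters are at most $2r$.

Let $A$ have diameter at most $s=(\theta/(2L))^{1/\alpha}r$, and fix $x\in A$. If $C_i$ meets $A$, then $\phi_i(x)\ge\theta/2$. There are at most $2/\theta$ such indices. As $r/s$ does not depend on $r$, we conclude that $\dim_N\M+1\le2/\theta$.
\end{proof}

\subsection{The Snowflake Property}

Throughout this subsection, we fix $p<1$ and a $(p,1,D)$-routing on $\M$.

\begin{lemma}\label{lem:edge}
There is $K\ge1$ such that for all distinct $x,y\in\M$ and $r=\rho(x,y)$, some $e\in E$ satisfies
\[
r/K\le|e|\le Kr\quad\text{and}\quad|e|\,|a_e(x,y)|\ge r/K.
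\]
\end{lemma}

\begin{proof}
Put $t_e=\min\{1,|e|/r\}|a_e(x,y)|$, so that $\sum_et_e^p\le D^p$. Define $\eta\in(0,1)$ by $\eta^{1-p}D^p=1/2$, and let $E_0=\{e:t_e>\eta\}$. Then $E_0$ has at most $D/\eta$ elements, and $\sum_{e\notin E_0}t_e\le1/2$.

Let $J\subseteq\R$ be the union, over $e\in E_0$, of the intervals with endpoints $\rho(x,u_e)$ and $\rho(x,v_e)$. The function
\[
f(z)=\Leb\big([0,\min\{r,\rho(x,z)\}]\setminus J\big)
\]
is $1$-Lipschitz, takes values in $[0,r]$, and satisfies $f(u_e)=f(v_e)$ for $e\in E_0$. By \eqref{eq:R2},
\[
r-\sum_{e\in E_0}|e|\le f(y)-f(x)\le r\sum_{e\notin E_0}t_e\le r/2.
\]
Hence some $e\in E_0$ has $|e|\ge\eta r/(2D)$. For this $e$ we have $|e||a_e(x,y)|\ge rt_e>\eta r$. Also $|a_e(x,y)|>\eta$, so \eqref{eq:R1} gives $|e|\le Dr/\eta$. Take $K=2D/\eta$.
\end{proof}

A \emph{chain} from $x$ to $y$ is a sequence $x=x_0,\dots,x_n=y$. Its \emph{steps} are the numbers $\rho(x_{i-1},x_i)$, and its \emph{length} is their sum. If all steps are at most $s$, we define the \emph{$s$-coarsening} $y_0,\dots,y_m$ as follows. Let $y_0=x_0$, and let $y_j$ be the first term after $y_{j-1}$ at distance at least $s$ from it, for as long as such a term exists. Then
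\begin{equation}\label{eq:coarse}
s\le\rho(y_{j-1},y_j)\le2s\quad(1\le j\le m),\qquad\rho(y_m,y)<s.
\end{equation}

\begin{lemma}\label{lem:chain}
There is $\epsilon\in(0,1)$ such that every chain from $x$ to $y\ne x$ with steps at most $\epsilon\rho(x,y)$ has length at least $3\rho(x,y)$.
\end{lemma}

\begin{proof}
Take $K$ from Lemma~\ref{lem:edge} and an integer $l_0\ge6KD$, and put $\epsilon=(4K^2)^{-l_0}$. Let $x_0,\dots,x_n$ be a chain as in the statement, let $L$ be its length, and write $r=\rho(x,y)$. Set $V_e=|e|\sum_i|a_e(x_{i-1},x_i)|$. By \eqref{eq:R1}, $\sum_eV_e\le DL$.

Let $s=(4K^2)^{-l}r$, where $1\le l\le l_0$, and apply Lemma~\ref{lem:edge} to each step of the $s$-coarsening. By \eqref{eq:coarse},
\[
\sum_{s/K\le|e|\le2Ks}V_e\ge\sum_{j=1}^m\ \sum_{s/K\le|e|\le2Ks}|e||a_e(y_{j-1},y_j)|\ge\frac1K\sum_{j=1}^m\rho(y_{j-1},y_j)\ge\frac r{2K}.
\]
The intervals $[s/K,2Ks]$ are disjoint for different $l$. Therefore $DL\ge l_0r/(2K)\ge3Dr$.
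\end{proof}

The last step is a version of Laakso's characterization of snowflakes, see Tyson and Wu \cite{TW}. We include a proof.

\begin{lemma}\label{lem:snowflake}
The space $\M$ is a snowflake.
\end{lemma}

\begin{proof}
Take $\epsilon$ from Lemma~\ref{lem:chain}, and define $q>1$ by $(\epsilon/2)^{q-1}=1/2$. We show by induction on $n$ that every chain satisfies
\begin{equation}\label{eq:q}
\sum_{i=1}^n\rho(x_{i-1},x_i)^q\ge(\epsilon/2)^q\rho(x_0,x_n)^q.
\end{equation}
We may assume that $r=\rho(x_0,x_n)>0$. Put $s=\epsilon r/2$. If some step is at least $s$, as happens when $n=1$, then \eqref{eq:q} is clear.

Otherwise, consider the $s$-coarsening. The chain $y_0,\dots,y_m,x_n$ has steps at most $\epsilon r$, so its length is at least $3r$. By \eqref{eq:coarse},
\[
\sum_{j=1}^m\rho(y_{j-1},y_j)^q\ge s^{q-1}\sum_{j=1}^m\rho(y_{j-1},y_j)\ge s^{q-1}\cdot2r=r^q.
\]
The part of the original chain between $y_{j-1}$ and $y_j$ has fewer than $n$ steps, because $\rho(y_{j-1},y_j)<r$. Applying the induction hypothesis to these parts and summing, we obtain \eqref{eq:q}.

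Let $\sigma(x,y)$ be the infimum of the left-hand side of \eqref{eq:q} over all chains from $x$ to $y$. Then $\sigma$ is a metric, and $(\epsilon/2)\rho\le\sigma^{1/q}\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
If $\F_p(\M)\simeq\ell_p$, then $\M$ is infinite and separable, and it has a $(p,1,D)$-routing for some $D$ by Lemma~\ref{lem:routing}. By Lemmas~\ref{lem:nagata} and~\ref{lem:snowflake}, it is a snowflake of finite Nagata dimension.

Conversely, let $\M$ be infinite, separable and of finite Nagata dimension, and let $\rho$ be bi-Lipschitz equivalent to $\sigma^\alpha$ with $0<\alpha<1$. Then $(\M,\sigma)$ has the same three properties. Lemma~\ref{lem:sufficient} and Fact~\ref{fact:prime} give $\F_p(\M,\rho)\simeq\F_p(\M,\sigma^\alpha)\simeq\ell_p$.
\end{proof}

\section{The Isomorphism \texorpdfstring{$\F_1(\M,\rho^\alpha)\simeq\ell_1$}{F1(M) = l1}}\label{sec:one}

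For $p=1$, the estimate \eqref{eq:P1} carries no information. We use instead that \eqref{eq:P2} can be summed over all scales.

\begin{thm}\label{thm:one}
Let $(\M,\rho)$ be a separable metric space and $0<\alpha<1$. Then
\begin{enumerate}[label=(\alph*)]
\item $\SEP(\M,\rho)\le C\gamma_1(\F_1(\M,\rho))$ for a universal constant $C$,
\item $c_\alpha\STD(\M,\rho^\alpha)\le\gamma_1(\F_1(\M,\rho^\alpha))\le C_\alpha\STD(\M,\rho^\alpha)$,
\item the quantities in \textup{(b)} are finite if and only if $\SEP(\M,\rho^\beta)<\infty$ for some $\beta\in(\alpha,1]$.
\end{enumerate}
\end{thm}

Together with Fact~\ref{fact:prime}, this gives Theorem~\ref{introthm:2}. We fix $0<\alpha<1$ and compare both quantities in (b) with a third one.

\begin{defn}
Let $\Lambda$ be the infimum of all $K$ with the following property. Every finite $S\subseteq\M$ has random $2^k$-bounded partitions $\Pi_k$, $k\in\Z$, such that
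\begin{equation}\label{eq:Lambda}
\sum_{k\in\Z}2^{k\alpha}\,\PP(\Pi_k\text{ separates }x\text{ and }y)\le K\rho(x,y)^\alpha,\qquad x,y\in S.
\end{equation}
\end{defn}

\begin{lemma}\label{lem:Lambda}
We have $\Lambda\le C_\alpha\min\{\gamma_1(\F_1(\M,\rho^\alpha)),\STD(\M,\rho^\alpha)\}$.
\end{lemma}

\begin{proof}
Let $S\subseteq\M$ be finite. Suppose that $\M$, or just $S$, has a $(1,\alpha,D)$-routing, and let $\phi^k$ be the $2^{k-1}$-partition of unity from Theorem~\ref{thm:partition}. By \eqref{eq:P2}, \eqref{eq:geom} and \eqref{eq:R1},
\[
\sum_k2^{k\alpha}\|\phi^k(x)-\phi^k(y)\|_1\le C_\alpha\Big(\sum_e|e|^\alpha|a_e(x,y)|+D\rho(x,y)^\alpha\Big)\le2C_\alpha D\rho(x,y)^\alpha.
\]
Lemma~\ref{lem:round} then gives \eqref{eq:Lambda} with $K=2C_\alpha D$.

If $D>\gamma_1(\F_1(\M,\rho^\alpha))$, such a routing exists by Lemma~\ref{lem:routing}. If $D>\STD(\M,\rho^\alpha)$, take a random tree $T$ on $S$ with $\EE\,d_T\le D\rho^\alpha$ and fix a root in $S$. Let $E$ consist of all pairs of distinct points of $S$, each with one fixed orientation. Let $a_e(x)$ be the expectation of the variable that equals $1$ if the path in $T$ from $x$ to the root steps from $u_e$ to $v_e$, equals $-1$ if it steps from $v_e$ to $u_e$, and equals $0$ otherwise. Then \eqref{eq:R2} holds by telescoping, and $\sum_e|e|^\alpha|a_e(x,y)|\le\EE\,d_T(x,y)$. This is a $(1,\alpha,D)$-routing on $S$.
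\end{proof}

The next lemma uses Bartal's construction; compare \cite{Bartal,AM,GVZ}.

\begin{lemma}\label{lem:tree}
We have $\STD(\M,\rho^\alpha)\le C_\alpha\Lambda$.
\end{lemma}

\begin{proof}
Order a finite set $S$ and take independent partitions $\Pi_k$ as in \eqref{eq:Lambda}. By the Borel--Cantelli lemma, almost surely $\Pi_k=\{S\}$ for all large $k$. Let $c_k(x)$ be the first point of $S$ that shares a cell with $x$ in every $\Pi_j$ with $j\ge k$. Then $c_k(x)=x$ for all sufficiently negative $k$, and $\rho(c_k(x),c_{k+1}(x))\le2^{k+1}$.

Join $c_k(x)$ to $c_{k+1}(x)$ whenever they differ. Each point other than the first is joined to exactly one earlier point, so we get a tree $T$. If $k$ is the largest index for which $\Pi_k$ separates $x$ and $y$, then $c_{k+1}(x)=c_{k+1}(y)$. Hence, with edge lengths $\rho^\alpha$,
\[
d_T(x,y)\le2\sum_{j\le k}2^{(j+1)\alpha}\le C_\alpha2^{k\alpha}.
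\]
Take expectations and apply \eqref{eq:Lambda}.
\end{proof}

\begin{lemma}\label{lem:global}
If $\Lambda<K$, then there are $2^k$-partitions of unity $\phi^k$ on $\M$ with
\begin{equation}\label{eq:global}
\sum_{k\in\Z}2^{k\alpha}\|\phi^k(x)-\phi^k(y)\|_1\le2K\rho(x,y)^\alpha,\qquad x,y\in\M.
\end{equation}
\end{lemma}

\begin{proof}
Enumerate a dense subset of $\M$ as $x_1,x_2,\dots$, and take partitions $\Pi_k$ of $\{x_1,\dots,x_n\}$ as in \eqref{eq:Lambda}. For $j\le n$, let $\phi_i^{k,n}(x_j)$ be the probability that $x_i$ is the first point in the cell of $\Pi_k$ containing $x_j$. It vanishes unless $i\le j$ and $\rho(x_i,x_j)\le2^k$. Moreover, $\|\phi^{k,n}(x)-\phi^{k,n}(y)\|_1$ is at most twice the probability that $\Pi_k$ separates $x$ and $y$.

For fixed $j$, the probability vectors $\phi^{k,n}(x_j)$ are supported in $\{1,\dots,j\}$. Along a diagonal subsequence in $n$, they therefore converge to probability vectors $\phi^k(x_j)$ for all $j$ and $k$. By Fatou's lemma, \eqref{eq:global} holds on the dense subset. In particular, each $\phi^k$ is uniformly continuous and extends to $\M$. The extensions are $2^k$-partitions of unity with $z_i^k=x_i$, and they satisfy \eqref{eq:global} by Fatou's lemma again.
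\end{proof}

Summability over scales improves itself to a gain in the H\"older exponent.

\begin{lemma}\label{lem:gain}
If $\Lambda<\infty$, then $\SEP(\M,\rho^\beta)<\infty$ for some $\beta\in(\alpha,1]$.
\end{lemma}

\begin{proof}
Take $\phi^k$ from Lemma~\ref{lem:global}, and let $L\ge1$ be an upper bound for the constant in \eqref{eq:global}. Fix an integer $m\ge4L$ so large that $\beta=\alpha+1/(m+1)\le1$.

Let $r=2^{k_0}$, where $k_0\in\Z$, and put $t_n=2^{-n(m+1)}r$. Define $f_0=\phi^{k_0}$ and
\[
f_{n+1}(x)=\frac1m\sum_{k:\ t_{n+1}\le2^k\le t_n/4}\ \sum_i\phi_i^k(x)f_n(z_i^k).
\]
The outer sum has exactly $m$ terms, so all values of $f_n$ are probability vectors. We claim that
\begin{equation}\label{eq:gain}
\|f_n(x)-f_n(y)\|_1\le2^{-n}L(\rho(x,y)/r)^\alpha\quad\text{whenever }\rho(x,y)\le t_n.
\end{equation}
For $n=0$ this follows from \eqref{eq:global}. Assume it for $n$, let $\rho(x,y)\le t_{n+1}$, and let $k$ occur in the outer sum. If $\phi_i^k(x)\ne\phi_i^k(y)$, then $\rho(z_i^k,x)\le2^{k+1}\le t_n$. Consequently,
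\begin{align*}
\|f_{n+1}(x)-f_{n+1}(y)\|_1&\le\frac1m\sum_k\Big\|\sum_i\big(\phi_i^k(x)-\phi_i^k(y)\big)\big(f_n(z_i^k)-f_n(x)\big)\Big\|_1\\
&\le\frac{2^{-n}L}{m}\sum_k(2^{k+1}/r)^\alpha\|\phi^k(x)-\phi^k(y)\|_1\\
&\le\frac{2L}m\cdot2^{-n}L(\rho(x,y)/r)^\alpha.
\end{align*}
As $2L/m\le1/2$, this proves \eqref{eq:gain}.

Since $2^{-n}(t_n/r)^\alpha=(t_n/r)^\beta$, we get $\|f_{n+1}(x)-f_n(x)\|_1\le L(t_n/r)^\beta$ from \eqref{eq:gain}. So $f_n$ converges uniformly to a map $f$, and $\|f(x)-f_n(x)\|_1\le2L(t_n/r)^\beta$. If $t_{n+1}<\rho(x,y)\le t_n$, then
\[
\|f(x)-f(y)\|_1\le5L(t_n/r)^\beta\le5L2^{m+1}(\rho(x,y)/r)^\beta.
\]
The final bound is trivial for $\rho(x,y)>r$.

The $i$-th coordinate of $f$ vanishes outside the ball about $z_i^{k_0}$ of radius $r+\sum_nt_n/4\le2r$. Thus $f$ is a $2r$-partition of unity. Lemma~\ref{lem:round}, applied for every $k_0$, shows that $\SEP(\M,\rho^\beta)<\infty$.
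\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For (a), let $D>\gamma_1(\F_1(\M,\rho))$ and $\Delta>0$. Apply Lemma~\ref{lem:routing}, then \eqref{eq:P3} with exponent $1$ and $r=\Delta/2$, and then Lemma~\ref{lem:round}.

By Lemma~\ref{lem:global} and Proposition~\ref{prop:factor} with $N=1$, we have $\gamma_1(\F_1(\M,\rho^\alpha))\le12\Lambda$. Together with Lemmas~\ref{lem:Lambda} and~\ref{lem:tree}, this shows that both quantities in (b) are comparable to $\Lambda$.

One implication in (c) is now Lemma~\ref{lem:gain}. For the other, suppose that $\SEP(\M,\rho^\beta)<K$ with $\beta>\alpha$. Every finite set then has random $2^k$-bounded partitions which separate $x$ and $y$ with probability at most $\min\{1,K(2^{-k}\rho(x,y))^\beta\}$. Summing over $k$ as in \eqref{eq:geom} gives $\Lambda<\infty$.
\end{proof}

Let us note what this says about a possible example for the question of Baudier and Schlumprecht. If $\F_1(\M,\rho)\simeq\ell_1$ and $\STD(\M,\rho)=\infty$, then $\M$ is not a snowflake, by (b). On the other hand, $\SEP(\M,\rho)<\infty$ by (a), so $\STD(\M,\rho^\alpha)<\infty$ for every $\alpha<1$ by (c). We do not know whether such a space exists.

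\section{The Banach--Mazur Distance for \texorpdfstring{$[0,1]^d$}{[0,1] d}}\label{sec:cube}

The basis used in \cite{Bima23} comes from coordinatewise affine interpolation, which involves $2^d$ vertices at each scale. We use piecewise affine interpolation on the classical Freudenthal--Kuhn triangulation, which involves only $d+1$.

\begin{thm}\label{thm:cube}
Let $d\in\mathbb N$, $0<\alpha<1$, $0<p\le1$, and $X=\F_p([0,1]^d,|\cdot|_1^\alpha)$. Then
\[
c_p\max\{d^\alpha,d^{1/p-1}\}\le\gamma_p(X)\le d_{BM}(X,\ell_p)\le C_{p,\alpha}\,d^{\alpha+1/p-1}.
\]
\end{thm}

\begin{proof}
We begin with the lower bound. Let $D>\gamma_p(X)$, so that the cube has a $(p,\alpha,D)$-routing. If $p<1$, Lemma~\ref{lem:nagata} gives $D\ge c_pd^{1/p-1}$; for $p=1$ this is trivial.

Next, take $\phi$ from Theorem~\ref{thm:partition} with $r=d/8$. A set $A\subseteq\{0,1\}^d$ of diameter at most $d/4$ has at most $\sum_{j\le d/4}\binom dj\le2^{5d/6}$ points. Harper's inequality \cite{Harper} says that at least $|A|(d-\log_2|A|)$ edges of the discrete cube leave $A$, and this number is at least $d|A|/6$. Apply this to the non-empty sets $\{x\in\{0,1\}^d:\phi_i(x)>t\}$, integrate over $t>0$, and sum over $i$. We get
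\[
\sum_{\text{edges }xy}\|\phi(x)-\phi(y)\|_1\ge d2^d/6.
\]
There are $d2^{d-1}$ edges, so \eqref{eq:P3} gives $1/3\le C_pD(8/d)^\alpha$. Thus $D\ge c_pd^\alpha$.

\smallskip
For the upper bound, take the origin as the base point. Put $V_{-1}=\{0\}$ and $V_k=[0,1]^d\cap2^{-k}\Z^d$ for $k\ge0$, and let $V=\bigcup_kV_k\setminus\{0\}$. With $\mathbf 1=(1,\dots,1)$ and integer parts taken coordinatewise, define for $k\ge0$ and $v\in V_k$
\[
q_k(x,t)=2^{-k}\lfloor2^kx+t\mathbf 1\rfloor,\qquad\phi_v^k(x)=\Leb\{t\in[0,1):q_k(x,t)=v\}.
\]
The map $t\mapsto q_k(x,t)$ takes at most $d+1$ values on $[0,1)$, all of them in $V_k$ and within distance $d2^{-k}$ of $x$. The set of $t\in[0,1)$ with $q_k(x,t)\ne q_k(y,t)$ has measure at most $2^k|x-y|_1$. Hence
\begin{equation}\label{eq:kuhn}
\|\phi^k(x)-\phi^k(y)\|_p\le2(2d+2)^{1/p-1}\min\{1,2^k|x-y|_1\}.
\end{equation}

Set $S_{-1}=0$ and $S_k(x)=\sum_{v\in V_k}\phi_v^k(x)\delta(v)$, so that $S_k(x)\to\delta(x)$ in $X$. For $k\ge1$ and $v=2^{-k}w\in V_k$ we have
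\[
S_{k-1}(v)=\frac12\sum_{j\in\{0,1\}}\delta\big(2^{-k+1}\lfloor(w+j\mathbf 1)/2\rfloor\big).
\]
Both points on the right are within distance $d2^{-k}$ of $v$. If $v=q_k(x,t)$, they equal $q_{k-1}(x,(t+j)/2)$. Averaging over $t$ shows that $\sum_{v\in V_k}\phi_v^k(x)S_{k-1}(v)=S_{k-1}(x)$. Since $S_{k-1}(v)=\delta(v)$ for $v\in V_{k-1}$, we obtain for all $k\ge0$
\begin{equation}\label{eq:detail}
S_k(x)-S_{k-1}(x)=\sum_{v\in V_k\setminus V_{k-1}}\phi_v^k(x)\big(\delta(v)-S_{k-1}(v)\big).
\end{equation}

Define $W:\ell_p(V)\to X$ and $U:X\to\ell_p(V)$ by
\[
W\mathbf e_v=(d2^{-k})^{-\alpha}\big(\delta(v)-S_{k-1}(v)\big),\qquad(U\delta(x))_v=(d2^{-k})^\alpha\phi_v^k(x),
\]
where $v\in V_k\setminus V_{k-1}$. Then $\|W\|\le2^{1/p-1}$, and $\|U\|\le C_{p,\alpha}d^{\alpha+1/p-1}$ by \eqref{eq:kuhn} and \eqref{eq:geom}. Summing \eqref{eq:detail} over $k$ gives $WU=\Id_X$, so $U$ has closed range.

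Finally, if $v\in V_k\setminus V_{k-1}$, then $U\delta(v)$ is the sum of $(d2^{-k})^\alpha\mathbf e_v$ and a vector supported in $V_{k-1}$. By induction on $k$, the range of $U$ contains every $\mathbf e_v$. Therefore $U$ is an onto isomorphism with inverse $W$, and the upper bound follows.
\end{proof}

\end{document}
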